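\documentclass{amsart}
\usepackage{amssymb,enumerate}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\NS}{NS}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\title[Curves with free quotients]{Quasi-polynomial growth of curves whose complements have essential free quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider curves on a simply connected projective surface whose irreducible components lie in a fixed finite set of classes. We show that those with $n$ components, for which the fundamental group of the complement has an essential non-abelian free quotient, form at most $\exp((\log n)^C)$ equisingular isotopy classes. Nothing is assumed about the rank of the quotient or about the singularities, so the bound applies to all nets and multinets. The same bound holds for the number of maximal free quotients of any one such group. The reason is that a pencil with three members of this kind can be rebuilt from $(\log n)^C$ of their components.
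\end{abstract}
\maketitle

\section{Preface}

Let $V$ be a smooth simply connected complex projective surface and let $\Delta\subset\NS(V)$ be a finite set. We consider reduced curves $\D\subset V$ with components in $\Delta$ such that $\pi_1(V\setminus\D)$ surjects onto a non-abelian free group. By Arapura's theorem \cite{Ar}, such surjections come from pencils with at least three members supported on $\D$.

Cogolludo and Libgober \cite{CL} described these curves when the rank is large. Under hypotheses on the singularities and the meridians, they showed that for rank at least $10$ all but finitely many of them are unions of members of a pencil with class in $\Delta$. Related thresholds are studied in \cite{Li,Su}. For small rank finiteness fails. This is case (A) of their trichotomy, and it is the subject of this paper. Since there are infinitely many curves, we ask how fast their number grows, in the spirit of the comparison with counting number fields suggested in \cite{CL}.

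The question is already substantial for lines in $\PP^2$. Apart from concurrent lines, the rank is then at most $3$ (cf.\ \cite{LY,Y}), and the curves are the multinets of Falk and Yuzvinsky \cite{FY}. Nets realizing groups were classified in \cite{KNP}, but other nets exist \cite{Ur}. Related structure theorems are known for triple points in one-parameter families \cite{ES}, for collinear triples \cite{CT}, and for the linear span of the factors of a three-term identity \cite{GOS}. To our knowledge, the best available bound for the number of isotopy classes was the bound $\exp(O(n\log n))$ that holds for all curves with $n$ components in $\Delta$. For the number of pencils on a given curve, Evertse's theorem \cite{Ev} gives $\exp(O(n))$.

\begin{dfn}
A surjection of $\pi_1(V\setminus\D)$ onto a non-abelian free group $F$ is \emph{essential} if no meridian of a component of $\D$ is mapped into $[F,F]$.
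\end{dfn}

This is weaker than condition (**) of \cite{CL}. Their condition (*) on the singularities is not imposed, and $\Delta$ need not be saturated.

\begin{theorem}\label{main}
There is a constant $C=C(V,\Delta)$ such that the following holds for all $n\ge3$.
\begin{enumerate}[{\rm (a)}]
\item The curves $\D$ with $n$ components, all in $\Delta$, for which $\pi_1(V\setminus\D)$ has an essential free quotient form at most $\exp((\log n)^C)$ equisingular isotopy classes. In particular, at most this many groups occur.
\item For every curve $\D$ with $n$ components, all in $\Delta$, there is a list of at most $\exp((\log n)^C)$ free quotients of $\pi_1(V\setminus\D)$ such that every surjection onto a non-abelian free group factors through one of them.
\end{enumerate}
\end{theorem}

Without the word ``essential'', the count in (a) can be as large as $\exp(cn\log n)$ (Example \ref{all}).

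\begin{cor}\label{nets}
There are at most $\exp((\log n)^C)$ combinatorial types of multinets with $n$ lines in $\PP^2$. Up to permutations of rows, columns and symbols, at most $\exp((\log d)^C)$ Latin squares of order $d\ge3$ are realized by complex $3$-nets.
\end{cor}

Theorem \ref{main} follows from a statement about pencils. Embed $V$ in a projective space and let $k$ bound the degrees of the classes in $\Delta$. A pencil is \emph{primitive} if its general member is irreducible. A \emph{recipe} is a procedure of $O(\log n)$ steps, each of which intersects the curves found so far and selects some curves through the intersection points (Definition \ref{recipe}).

\begin{theorem}\label{pencils}
There are constants $C,n_0$, depending only on $V$ and $k$, with the following property. Let $L$ be a primitive pencil of degree $d>k$. Let $D_1,\dots,D_r$, $r\ge3$, be members of $L$ whose components have degree at most $k$, and suppose that they have $n\ge n_0$ components in all. Put $\ell=\log n$. Then:
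\begin{enumerate}[{\rm (i)}]
\item $L$ has at least $d^2/\ell^C$ distinct base points.
\item One of a fixed list of at most $\exp(\ell^C)$ recipes, applied to at most $\ell^C$ of the components, produces a set of at most $n\ell^C$ curves containing all the components.
\item $L$ belongs to a set of at most $\exp(\ell^C)$ pencils that depends only on $n$ and on a suitable tuple of at most $\ell^C$ of the components. Moreover $r\le\ell^C$.
\end{enumerate}
\end{theorem}

The theorems are proved in Section \ref{proofs}. We first show that the base points are numerous, and cut them into nested cells. Each cell looks like a smaller copy of the whole configuration. Starting from a small cell, we then recover curves of each larger cell from those of the preceding one and a few randomly chosen components. Section \ref{plane} treats the plane. We do not classify the curves in Theorem \ref{main}, and we do not know whether the bounds can be made polynomial.

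\section{Summary of some notations}

A \emph{$k$-curve} is an irreducible curve of degree at most $k$. The $k$-curves on $V$ lie in finitely many numerical classes. Fix an integer $\kappa\ge k^2$ bounding the intersection number of any two distinct $k$-curves.

Throughout, $n$ is large and $\ell=\log n$. The letters $c,C$ denote positive constants depending only on $V$ and $k$. We write $x\lesssim y$ for $x\le\ell^Cy$.

For a set $X$ of $k$-curves, $X_p$ is the set of those containing the point $p$. The set of points lying on distinct curves $a\in X$ and $b\in Y$ is denoted by $P(X,Y)$. Counting pairs gives
\begin{equation}\label{pairs}
\sum_p|X_p|(|X_p|-1)\le\kappa|X|^2 .
\end{equation}
So for $\alpha\ge2$, at most $2\kappa|X|^2/\alpha^2$ points have $|X_p|\ge\alpha$. By Cauchy--Schwarz, any $m$ points have at most $m+\sqrt{\kappa m}\,|X|$ incidences with $X$.

The \emph{closure} $T^+$ of a finite set $T$ of $k$-curves consists of $T$ and all $k$-curves containing more than $\kappa$ points of $P(T,T)$. Its size is polynomial in $|T|$. The \emph{incidence pattern} of $T$ is the function $R\mapsto|\bigcap_{e\in R}e|$ on subsets $R\subset T$ with $|R|\ge2$. It determines, for each such $R$, the number of points with $T_p=R$. It is determined by its values for $|R|\le\kappa+2$.

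\begin{dfn}\label{recipe}
A \emph{recipe} takes a tuple of $k$-curves, called \emph{seeds}, forming a set $S_0$. It produces sets $S_1,\dots,S_I$, where $I\le C\ell$, with
\[S_i\subset(S_0\cup\dots\cup S_{i-1})^+,\qquad |S_i|\le n^2.\]
The choice of $S_i$ depends only on the incidence pattern of this closure, with the seeds and the earlier sets marked, and is compatible with all bijections preserving these data. The \emph{output} is $S_0\cup\dots\cup S_I$.
\end{dfn}

When describing a recipe, we understand that a set with more than $n^2$ elements is replaced by the empty set. Thus recipes are defined on all inputs.

We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tr}. If $Z_a$ are independent centered $d_1\times d_2$ matrices with $\|Z_a\|\le R$ and $\sum\mathbb E\|Z_a\|^2\le\sigma^2$, then $\|\sum Z_a\|\ge u$ has probability at most $(d_1+d_2)\exp(-u^2/(2\sigma^2+2Ru/3))$. It has the following consequence.

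\smallskip\noindent{\it (S) Let $|X|\lesssim t$ and $\varepsilon\gtrsim1$. Let $M_a$, $a\in X$, be matrices of norm $\lesssim1$ with at most $n^3$ rows and columns. If $\tau$ is a large enough power of $\ell$ and $t\ge\tau$, there is $\hat X\subset X$ with $|\hat X|\lesssim1$ and
$\bigl\|\frac t\tau\sum_{a\in\hat X}M_a-\sum_{a\in X}M_a\bigr\|\le\varepsilon t$.}

\smallskip\noindent Indeed, put each $a$ in $\hat X$ independently with probability $\tau/t$.

\section{Proof of the main theorem}\label{proofs}

\subsection{Cells and incidences}
Here we work in $\PP^2$. The results apply on $V$, because a general projection is injective on a given finite set of points and sends finitely many given $k$-curves to distinct plane $k$-curves.

The first lemma is a form of the scaling theorem of Barthe and Forster \cite{Ba,Fo}.

\begin{lemma}\label{scaling}
Let $v_p$, $p\in P$, be finitely many non-zero complex vectors. Suppose that each $Q\subset P$ spans a space of dimension at least $|Q|/\theta$. Then there is a Hermitian inner product for which the unit vectors $\psi_p=v_p/|v_p|$ satisfy $\sum_p|\langle\psi_p,u\rangle|^2\le2\theta$ for all unit vectors $u$.
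\end{lemma}

\begin{proof}
Start with any inner product and normalize the $v_p$. For Hermitian $M$ with $0<M\le I$, put
\[\Phi(M)=\sum_p\log\langle Mv_p,v_p\rangle-2\theta\log\det M .\]
There is $\epsilon\in(0,1)$ such that the $v_p$ at distance less than $\epsilon$ from any $i$-dimensional subspace span at most $i$ dimensions. There are therefore at most $\theta i$ of them.

Let $e^{-t_i}$ be the eigenvalues of $M$, with $t_1\ge t_2\ge\dots\ge0$. Let $i(p)$ be the least $i$ such that $v_p$ is at distance less than $\epsilon$ from the span of the first $i$ eigenvectors. Then $\langle Mv_p,v_p\rangle\ge\epsilon^2e^{-t_{i(p)}}$, and summation by parts gives $\sum_pt_{i(p)}\le\theta\sum t_i$. Hence $\Phi(M)\ge\theta\sum t_i+2|P|\log\epsilon$, so $\Phi$ attains its minimum at some $M$.

Use the inner product defined by this $M$. The derivative of $\Phi$ along $M^{1/2}(I-suu^*)M^{1/2}$ at $s=0$ is non-negative, and this is the required inequality.
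\end{proof}

The next lemma plays the role of polynomial partitioning \cite{GK}. It gives cells at all scales at once.

\begin{lemma}\label{cells}
Let $P\subset\PP^2$ have $m\le n^3$ points and let $2^J\le n^3$. There are a curve $\Gamma$ of degree less than $2^{J+1}$ and successively finer partitions $\mathcal P_0,\dots,\mathcal P_J$ of $P\setminus\Gamma$ with two properties. Each cell of $\mathcal P_j$ has at most $8m/4^j$ points. Each $k$-curve meets $\lesssim2^j$ cells of $\mathcal P_j$.
\end{lemma}

\begin{proof}
Let $v_j(p)$ be the vector of monomials of degree $2^j$ at $p$, and put $\theta_j=2m/4^j$. For each $j$, start with $P$ and repeatedly remove a set $Q$ with $|Q|>\theta_j\dim\operatorname{span}v_j(Q)$, as long as one exists. The vectors removed span at most $4^j/2$ dimensions. So the points removed lie on a curve $\Gamma_j$ of degree $2^j$. Put $\Gamma=\bigcup\Gamma_j$.

On $P\setminus\Gamma$, Lemma \ref{scaling} gives unit vectors $\psi_j(p)$. In the metric $\arccos|\langle\psi_j(p),\psi_j(q)\rangle|$, a ball of radius $\pi/4$ has at most $4\theta_j$ points.

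Put $\eta=1/(2J+2)$ and $\delta=\eta/(12\ell)$. For each $j$ we form clusters by the usual ball growing. Take a point $p$, and take the least $i$ for which the balls in the set of remaining points satisfy
\[|B(p,(i+1)\delta)|\le(1+\eta)|B(p,i\delta)| .\]
Then $i\le6\ell/\eta$, so $i\delta\le1/2$. Make $B(p,i\delta)$ a cluster, discard the rest of the larger ball, and continue with the points outside it. The clusters are $\delta$-separated, and at most a fraction $\eta$ of the points is discarded.

At least half of the points are discarded for no $j$. Two of these points are put in the same cell of $\mathcal P_j$ if they are in the same cluster at all levels $0,\dots,j$. These cells have the required size.

Take points of a $k$-curve in different cells of $\mathcal P_j$. Their vectors $\Psi=\psi_0\otimes\dots\otimes\psi_j$ have pairwise inner products of modulus at most $\cos\delta$. Choose an integer $h\lesssim1$ with $\cos^h\delta<1/m$. The Gram matrix of the vectors $\Psi^{\otimes h}$ is strictly diagonally dominant, so they are independent. Up to scalars, they are values of a vector of forms of degree less than $2^{j+1}h$. On a $k$-curve such values span at most $2^{j+1}hk+1$ dimensions. So the curve meets $\lesssim2^j$ cells.

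Finally, repeat the clustering on the points not yet placed in cells. After $O(\ell)$ rounds none remain.
\end{proof}

This gives the Pach--Sharir bound over $\CC$ with a logarithmic loss. With a loss of $m^\epsilon$ it is due to Sheffer, Szab\'o and Zahl \cite{SSZ}.

\begin{lemma}\label{ST}
Let $P$ have $m\le n^3$ points.
\begin{enumerate}[{\rm (a)}]
\item For $s\ge\kappa+1$, the number of $k$-curves containing at least $s$ points of $P$ is $\lesssim\frac ms(1+m/s^2)^\kappa$.
\item If a set $X$ of $k$-curves has $I\ge s|X|$ incidences with $P$, where $s\ge2\kappa+2$, then $I\lesssim m(1+m/s^2)^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s\le m$. If $s^2>3\kappa m$, then $\lceil2m/s\rceil$ of the curves would cover more than $m$ points, which proves (a). So assume $s^2\le3\kappa m$.

Let $H\ge k$ be a power of $\ell$ such that a $k$-curve meets at most $2^jH$ cells in Lemma \ref{cells}. If $s<4(\kappa+1)H$, the trivial bound $m^{\kappa+1}$ suffices. Otherwise take the largest $J$ with $2^J\le s/(4(\kappa+1)H)$.

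At most $s\le3\kappa m/s$ curves lie in $\Gamma$. Each of the others has at least $s/2$ points of $P\setminus\Gamma$. At least $s/4$ of these lie in cells of $\mathcal P_J$ containing more than $\kappa$ points of the curve. So the curve contains at least $s/4$ ordered tuples of $\kappa+1$ distinct points from one cell. There are at most $m(8m/4^J)^\kappa$ such tuples, and each lies on at most one curve. This proves (a).

For (b), the curves with at least $s/2$ points account for at least $I/2$ incidences. Apply (a) to each dyadic range.
\end{proof}

\subsection{Base points}
Until the end of Section \ref{rebuild}, $L$ and $D_1,\dots,D_r$ are as in Theorem \ref{pencils}. We often use that a point on two members lies on all of them.

Let $\nu$ be the largest number of components of one of the $D_i$, attained by $D_1$. We claim that
\begin{equation}\label{sizes}
d\le C\nu,\qquad n\le Cd^2 .
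\end{equation}
The Riemann--Hurwitz formula on a general hyperplane section, of genus $g$, gives $d\le3k\nu+2g-2$. It also bounds by a constant the number of $D_i$ with irreducible support, because these are multiple. Resolving the base points takes at most $d^2$ blow-ups. On the resulting surface, the sum over all fibers of the number of components minus one is less than the Picard number. This proves \eqref{sizes}. In particular $\nu\ge c\sqrt n$.

\begin{dfn}
A set $X$ of $k$-curves with $|X|\gtrsim\nu$ is \emph{light} if it is equipped with a composition $\tilde V\to V$ of at most $\kappa$ point blow-ups such that:
\begin{itemize}
\item the strict transforms of the curves of $X$ have the same numerical class $\xi$;
\item each point of $\tilde V$ lies on at most $|X|/\ell^5$ of them;
\item the image $\Sigma\subset V$ of the centers lies on every curve of $X$.
\end{itemize}
A $k$-curve $e$ \emph{crosses} $X$ if its strict transform has $\tilde e\cdot\xi>0$.
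\end{dfn}

Every set of $\gtrsim\nu$ $k$-curves has a light subset. Indeed, pass to a most frequent numerical class. If some point lies on more than a fraction $\ell^{-5}$ of the curves, keep only those curves, blow up the point and repeat. Each blow-up lowers the intersection number of any two remaining curves, so there are at most $\kappa$ of them.

The class $\xi$ is nef. If $e$ does not cross $X$, it meets the curves $a\ne e$ of $X$ only in $\Sigma$. If $e$ crosses $X$, it meets at least $|X|/2$ of them outside $\Sigma$, since $\tilde e$ has at most $k\kappa$ points over $\Sigma$.

\begin{lemma}\label{two}
Let $X$ be light and let $Y$ be a set of curves crossing $X$. Put $x=|X|\le n$ and $y=|Y|$, and suppose $\ell^3\le y\lesssim x$. Then there are $Q\subset P(X,Y)\setminus\Sigma$ and $\alpha\ge1$ such that $\alpha\le|X_p|<2\alpha$ and $|Y_p|\lesssim1$ on $Q$, and
\[xy\lesssim\alpha|Q|\le2\kappa xy,\qquad\alpha\lesssim(1+|Q|/y^2)^\kappa .\]
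Consequently $|Q|\gtrsim y^2$ and $\alpha\lesssim x/y$.
\end{lemma}

\begin{proof}
By dyadic pigeonholing there are powers of two $\alpha,\beta$ and a set $Q\subset P(X,Y)\setminus\Sigma$, on which $\alpha\le|X_p|<2\alpha$ and $\beta\le|Y_p|<2\beta$, with
\[cxy/\ell^2\le\alpha\beta|Q|\le2\kappa xy .\]
Put $u=\alpha|Q|/x$ and $v=\beta|Q|/y$. Then $|Q|\lesssim uv$, $u\ge cy/(\beta\ell^2)$ and $v\ge cx/(\alpha\ell^2)\ge c\ell^3$.

We also have $u\ge c\ell$. For $\beta=1$ this follows from $y\ge\ell^3$. For $\beta\ge2$ it follows from $v\le2\kappa y/\beta$, which is \eqref{pairs}. So Lemma \ref{ST}(b) applies to both families:
\[\alpha\lesssim(1+|Q|/u^2)^\kappa\lesssim(1+v/u)^\kappa,\qquad\beta\lesssim(1+u/v)^\kappa .\]
If $u\le v$, then $\beta\lesssim1$. If $u>v$, then $\alpha\lesssim1$, so $v\gtrsim x\gtrsim y\gtrsim u$ and again $\beta\lesssim1$. Hence $u\gtrsim y$, and the displayed assertions follow.

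If $|Q|\le y^2$, then $\alpha\lesssim1$ and $|Q|\gtrsim xy$. So $|Q|\gtrsim y^2$ in all cases, and $\alpha\le2\kappa xy/|Q|\lesssim x/y$.
\end{proof}

\begin{prop}\label{base}
Let $X$ be a light set of components of $D_i$. Then every $D_j$ with $j\ne i$ has $\gtrsim\nu$ components crossing $X$, and $L$ has $\gtrsim\nu^2$ distinct base points.
\end{prop}

\begin{proof}
Take distinct $j,j'\ne i$. Let $Y,Y'$ be the sets of components of $D_j,D_{j'}$ crossing $X$, with $|Y|\ge|Y'|$.

Suppose both are empty. Let $\tilde D_j,\tilde D_{j'}$ be the corresponding members of the moving part of $L$ on $\tilde V$. For $a\in X$, a point of $\tilde a\cap\tilde D_j$ is a base point, so it lies on $\tilde D_{j'}$. It therefore lies on two distinct exceptional curves. There are boundedly many such points, and some $\tilde a$ avoids them. Hence $\tilde D_j\cdot\xi=0$. By the Hodge index theorem these nef classes are proportional and have square zero. So the pencil is a morphism on $\tilde V$, and $\tilde a$ is disjoint from the other components of its fiber. This is impossible, since the fiber is connected and $|X|\ge2$.

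A curve of $Y$ meets the curves of $X$ in at least $\ell^5/2$ points outside $\Sigma$. Each lies on a component of $D_{j'}$, which must cross $X$. Hence $y=|Y|\ge|Y'|\ge\ell^3$. Also $y\le\nu\lesssim|X|$, so Lemma \ref{two} applies. For the same reason as before $Q\subset P(Y,Y')$, and so $|Q|\le\kappa y|Y'|\le\kappa y^2$. Thus $\alpha\lesssim1$ and $|Q|\gtrsim\nu y$. It follows that $|Y'|\gtrsim\nu$ and $|Q|\gtrsim\nu^2$.
\end{proof}

\subsection{Two kinds of steps}
The first kind of step finds new curves, including unwanted ones. The second removes most of the unwanted ones. In both lemmas the exponent $C_0\ge1$ depends only on $V$ and $k$, and not on the powers of $\ell$ chosen in the hypotheses.

\begin{lemma}\label{grow}
Let $\Lambda$ be a fixed power of $\ell$, let $\tau=(\Lambda\ell)^8\le t\le n$, and let $|X|,|T|\le\Lambda t$. There is $\hat X\subset X$, $|\hat X|\lesssim1$, with the following property. Let $U$ be the set of $k$-curves containing at least $\tau/(2\kappa\Lambda)$ points of $P(\hat X,T)$. Then
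\[|U|\le\ell^{C_0}\Lambda^{4\kappa+3}t,\]
and $U$ contains every $k$-curve outside $X$ that contains at least $t/\Lambda$ points of $P(X,T)$.
\end{lemma}

\begin{proof}
Call $p\in P=P(X,T)$ heavy if $|X_p|>t/(\Lambda\ell)^2$. By \eqref{pairs} there are at most $2\kappa\Lambda^6\ell^4<\tau/(8\kappa\Lambda)$ heavy points. Let $w(e)$ be the sum of $|X_p|$ over the other points of $P$ on $e$.

Put each curve of $X$ in $\hat X$ with probability $\tau/t$. Only $n^C$ curves contain more than $\kappa$ points of $P$, so Chernoff's inequality may be applied to all of them at once.

If $e\notin X$ contains $t/\Lambda$ points of $P$, then $t/(\kappa\Lambda)$ of them lie in $P(\{a\},T)$ for different $a\in X$. Hence $e\in U$.

If $e\notin X$ and $w(e)\le t/(16\kappa^2\Lambda)$, then at most $\tau/(8\kappa^2\Lambda)$ curves of $\hat X$ meet $e$ in non-heavy points of $P$. So $e$ contains at most $\tau/(4\kappa\Lambda)$ points of $P(\hat X,T)$, and $e\notin U$.

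Every other $e\notin X$ contains, for some dyadic $\alpha\le t/(\Lambda\ell)^2$, at least $ct/(\Lambda\ell\alpha)\ge\kappa+1$ points of $P$ with $\alpha\le|X_p|<2\alpha$. There are at most $2\kappa\Lambda^2t^2/\alpha^2$ such points. Lemma \ref{ST}(a) now bounds $|U|$.
\end{proof}

Put $\gamma=1/(2\kappa+1)$. The next proof replaces a sparse matrix by a dense one that is close to it in the cut norm, in the manner of \cite{FK}.

\begin{lemma}\label{thin}
Let $K$ be a fixed power of $\ell$. Let $X,G,G'$ be disjoint sets of at most $Kt$ curves each. Suppose that $|G'|\ge t/K$ and that each curve of $G'$ contains at least $t/K$ points of $P(X,G)$. Let $T\supset G$ and $U\supset G'$ satisfy $|T|\lesssim t$ and $|U|\le Et$, where $1\le E\lesssim1$.

If $t\le n$ exceeds a large enough power of $\ell$, then one step of a recipe, using $T$, $U$ and $\lesssim1$ seeds from $X\cup G$, selects $U'\subset U$ with
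\[|U'\cap G'|\ge|G'|/2,\qquad|U'|\le(K\ell)^{C_0}E^{1-\gamma}t .\]
\end{lemma}

\begin{proof}
The set $P=P(X,G)$ has at most $\kappa K^2t^2$ points. Write its number of incidences with $U$ as $\iota t^2$. By Lemma \ref{ST}(b), either $\iota\le1$ or $\iota\le\ell^CK^2(1+K^2E^2/\iota^2)^\kappa$. Hence $\iota\le\ell^CK^2E^{1-\gamma}$, with $C$ independent of $K$ and $E$.

Put $\eta=1/(256\kappa K^6)$ and $\lambda=2\ell^CK^2E^{1-\gamma}/\eta$. Call a point crowded if $|U_p|>\lambda$ or $|T_p|>\lambda'$. By \eqref{pairs}, we can choose $\lambda'\lesssim1$ so that at most $\eta t^2$ points of $P$ are crowded. These have at most $t^2/(8K^2)$ incidences with $G'$. So at least three quarters of the curves of $G'$ contain $t/(2K)$ uncrowded points of $P$.

For $a\in X$ define a $U\times T$ matrix $M_a$. If $a,e,b$ are distinct, its entry $(e,b)$ is the number of uncrowded points of $a\cap e\cap b$. Otherwise the entry is zero. Row and column sums are $\lesssim1$, so $\|M_a\|\lesssim1$. Put $M=\sum_aM_a$ and $f=M\mathbf 1_G$. Then
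\begin{equation}\label{f}
\|f\|_1\le\kappa K^2t^2\lambda,\qquad f\ge t/(2K)\ \text{ on three quarters of }G' .
\end{equation}
It remains to approximate $f$ using seeds.

Put $\varepsilon=1/(64K^2)$, and let $\|\cdot\|_\square$ be the operator norm from $\ell^\infty$ to $\ell^1$. Let $M_0$ be the part of $M$ coming from the points with $|X_p|\le\mu$, where $\mu$ is an integer. By \eqref{pairs}, the entries of $M-M_0$ sum to at most $\kappa\lambda\lambda'|X|^2/\mu$. This is at most $\varepsilon t^2$ for a suitable $\mu\lesssim1$. The entries of $M_0$ are at most $\kappa\mu$, so its Hilbert--Schmidt norm is $\lesssim t$.

By (S) there are $\lesssim1$ seeds $\hat X\subset X$ such that $\hat M=\frac t\tau\sum_{a\in\hat X}M_a$ satisfies $\|\hat M-M\|_\square\le\varepsilon t^2$. Let $M^\flat$ be the unique real matrix of least Hilbert--Schmidt norm in the closed convex set
\[\{N:\|N-\hat M\|_\square\le2\varepsilon t^2\}.\]
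This set contains $M_0$. Hence $\|M^\flat\|_{HS}\lesssim t$ and $\|M^\flat\mathbf 1_G-f\|_1\le3\varepsilon t^2$.

Choose $b_1,\dots,b_{\tau'}\in G$ independently and uniformly, and put $\hat f=\frac{|G|}{\tau'}\sum_iM^\flat\mathbf 1_{\{b_i\}}$. Then
\[\mathbb E\|\hat f-M^\flat\mathbf 1_G\|_1^2\le|U|\,|G|\,\|M^\flat\|_{HS}^2/\tau'\lesssim t^4/\tau' .\]
So for some $\tau'\lesssim1$ and some seeds $b_i$ we have $\|\hat f-f\|_1\le4\varepsilon t^2$.

Set $U'=\{e\in U:\hat f(e)\ge t/(4K)\}$. By \eqref{f} it has the required size. It misses at most $16\varepsilon Kt\le|G'|/4$ of the curves on which $f\ge t/(2K)$. Finally, $\hat M$ is determined by the marked incidence pattern and $M^\flat$ is unique. So, for given numerical parameters, this selection is a step of a recipe.
\end{proof}

\subsection{Rebuilding the pencil}\label{rebuild}

\begin{proof}[Proof of Theorem \ref{pencils}]
Part (i) follows from \eqref{sizes} and Proposition \ref{base}, applied to a light set in $D_1$.

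\smallskip\noindent\emph{Step 1: a chain of cells.}
Let $Z$ be the set of base points, so that $\nu^2\lesssim|Z|\le\kappa\nu^2$. For each $p\in Z$ choose components $a(p),b(p),c(p)$ of $D_1,D_2,D_3$ through $p$. Put $t_j=\nu/2^j$. Let $J$ be the largest index with $t_J\ge\ell^{C_1}$, where the large constant $C_1$ will be chosen last.

Apply Lemma \ref{cells} to $Z$. Each component of $D_1$ contains at most $\kappa\nu$ base points. So by B\'ezout's theorem $\Gamma$ contains at most $2^{J+1}(\kappa+k)\nu\le|Z|/2$ of them.

For each $j$, the fibers of the maps $a,b,c$ on the cells of $\mathcal P_j$ number $\lesssim\nu2^j$. Whenever such a fiber is non-empty and has fewer than $t_j/K'$ remaining points, delete these points. In all, $\lesssim\nu^2/K'$ points are deleted. So for a suitable power $K'$ of $\ell$, independent of $C_1$, some point survives.

Let $W_0\supset\dots\supset W_J$ be the surviving parts of the cells containing this point. Put $A_j=a(W_j)$, $B_j=b(W_j)$, $C_j=c(W_j)$ and $K_0=8\kappa K'$. Since $|W_j|\le8\kappa t_j^2$, we obtain:
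\begin{equation}\label{window}
\begin{gathered}
|A_j|,\ |B_j|,\ |C_j|\le K_0t_j,\\
\text{each non-empty fiber of $a$, $b$ or $c$ on $W_j$ has at least $t_j/K_0$ points.}
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: climbing the chain.}
Fix $i_0$ with $(4\kappa+3)(1-\gamma)^{i_0}\le1/2$, and put
\[K_1=2^{i_0+1}\kappa K_0,\qquad K=4K_1K_0^2,\qquad\Lambda=(K\ell)^{2C_0(i_0+1)}.\]
Take $C_1$ so large that Lemmas \ref{grow} and \ref{thin} apply below. For $j=J,\dots,0$ the recipe will produce a set $T_j$ with $|T_j|\le\Lambda t_j$. This set will contain a subset $G_j$ of $B_j$ or of $C_j$ with $|G_j|\ge t_j/K_1$. The sets $G_j$ are used only in the analysis.

Start with $T_J=G_J=B_J$, all of whose $\lesssim1$ curves are taken as seeds. A curve of $A_J$ contains $t_J/K_0$ points of $W_J$, so $|B_J|\ge t_J/(\kappa K_0)$.

Suppose $T_{j+1}$ has been produced. Write $t=t_j$ and $G=G_{j+1}$, and say $G\subset B_{j+1}\subset B_j$. The other case is symmetric. By \eqref{window}, at least $|G|t/K_0$ points $p\in W_j$ have $b(p)\in G$. Let $G'\subset C_j$ consist of the curves that equal $c(p)$ for at least $|G|/(2K_0^2)$ of these points. This number is at least $t/K$. At least half of the points have $c(p)\in G'$, and a curve of $C_j$ contains at most $\kappa|G|$ of them. Hence $|G'|\ge t/(2\kappa K_0)$.

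Lemma \ref{grow}, with $X=A_j$ and $T=T_{j+1}$, gives $U\supset G'$. Now apply Lemma \ref{thin} $i_0$ times, each time replacing $U$ by $U'$ and $G'$ by $G'\cap U'$. Call the resulting sets $T_j$ and $G_j$. Then
\[|G_j|\ge t/K_1,\qquad|T_j|\le(K\ell)^{C_0(i_0+1)}\Lambda^{1/2}t=\Lambda t .\]
This completes the induction. The constants $K_1,K,\Lambda$ are the same at every level, so $\lesssim1$ seeds are used in total.

\smallskip\noindent\emph{Step 3: the remaining components.}
Suppose the recipe has produced a set $T$ with $|T|\lesssim\nu$, containing a light set $X$ of components of $D_i$, where $i\le3$. We show how to adjoin $\lesssim\nu$ curves that include every component $e$ of any $D_j$, $j\ne i$, that crosses $X$.

For some dyadic $\beta\le|X|/\ell^5$, the curve $e$ contains at least $s_\beta=c|X|/(\beta\ell)\ge\kappa+1$ points with $|X_p|\ge\beta$.
\begin{itemize}
\item For each such $\beta\ge2$, adjoin all $k$-curves containing $s_\beta$ points with $|T_p|\ge\beta$. There are $\lesssim\nu^2/\beta^2$ such points, hence $\lesssim\nu$ such curves by Lemma \ref{ST}(a).
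\item If $\beta=1$, choose $j'\le3$ different from $i$ and $j$. Then $e$ contains $\gtrsim\nu$ points lying both on $D_{j'}$ and on curves of $X$. So $e$ is found by Lemma \ref{grow}, applied with $t=\nu$ to the components of $D_{j'}$ and to $T$. We do this for both possible values of $j'$.
\end{itemize}

We may assume that $G_0$ lies in $D_2$. Choose a light set $X_2\subset G_0$. By Proposition \ref{base}, there is a light set $X_1$ of components of $D_1$ crossing $X_2$. By Lemma \ref{two}, $|P(X_1,X_2)|\gtrsim\nu^2$. Hence $\gtrsim\nu$ components of $D_3$ cross both $X_1$ and $X_2$, and we choose a light set $X_3$ among them. Apply the procedure above first to $X_2$, which produces a set containing $X_1$ and $X_3$, and then to $X_1$ and $X_3$.

For $i\ne j$, pull back the nef classes $\xi_i,\xi_j$ to a common blow-up of $V$ at no more than $2\kappa$ points. The curves of one of $X_i,X_j$ cross the other, so $\xi_i\cdot\xi_j>0$. By the Hodge index theorem, the curves orthogonal to $\xi_i+\xi_j$ are fewer than the Picard number. Therefore
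\begin{equation}\label{twoofthree}
\text{all but boundedly many $k$-curves cross at least two of $X_1,X_2,X_3$.}
\end{equation}
So we have found all but boundedly many components of $D_1,\dots,D_r$. We add the rest as seeds.

The output $T$ has $\lesssim\nu$ elements. The recipe has $O(\ell)$ steps. It is specified by $\lesssim1$ integers of size at most $n$, namely $\nu$, the numbers of seeds used in each step, and the sizes $|G_j|$ and $|X_i|$. This proves (ii).

\smallskip\noindent\emph{Step 4: the multiplicities.}
Let $X=X_i$, and let $T_X$ be the set of curves of $T$ crossing $X$. Let $m_j\in\ZZ^T$ be the vector of multiplicities of $D_j$. For $j,j'\ne i$, a rational function with divisor $D_j-D_{j'}$ is a non-zero constant on each $a\in X$. So the restriction $z$ of $m_j-m_{j'}$ to $T_X$ satisfies
\begin{equation}\label{lin}
\sum_{e\in T_X\setminus\{a\}}(a\cdot e)_p\,z_e=0\qquad(a\in X,\ p\in a\setminus\Sigma).
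\end{equation}
We claim that for some $\hat X\subset X$ with $|\hat X|\lesssim1$, the equations with $a\in\hat X$ have a real solution space of dimension $\lesssim1$. The rank estimate below follows the one for design matrices in \cite{BDWY}.

Consider solutions supported on a set $Y\subset T_X$ of size $y\ge\ell^3$. Take $Q$ and $\alpha$ from Lemma \ref{two}. The pairs $(a,p)$ with $p\in Q$ give $R\ge\alpha|Q|/2\gtrsim\nu y$ non-zero equations in the variables of $Y$. Each has $\lesssim1$ non-zero coefficients, all between $1$ and $\kappa$.

Put $\delta=R/(2y)\gtrsim\nu$. Repeatedly delete a variable occurring in fewer than $\delta$ remaining equations, together with these equations. At least $R/2$ equations remain. They involve a set $Y'$ of $\gtrsim y$ variables, because a variable occurs in at most $\kappa\nu$ equations.

Let $N=\sum ww^{\mathsf T}$, summed over the remaining coefficient vectors $w\in\RR^{Y'}$. The diagonal entries of $N$ are at least $\delta$. The other entries are at most $2\kappa^3\alpha\lesssim\nu/y$. So the off-diagonal part has Hilbert--Schmidt norm $\lesssim\delta$, and $N$ has $\lesssim1$ eigenvalues below $\delta/2$.

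Write $N=\sum_aN_a$ according to the curve $a$ giving the equation. Then $\|N_a\|\lesssim1$. By (S), a multiple of a sum of $\lesssim1$ of the $N_a$ is within $\delta/4$ of $N$. So the kernel of this sum has dimension $\lesssim1$. Put these curves $a$ in $\hat X$. Among the solutions supported on $Y$, those supported on $Y\setminus Y'$ then have codimension $\lesssim1$.

Start with $Y=T_X$ and repeat. After $\lesssim1$ rounds fewer than $\ell^3$ variables remain, which proves the claim.

Add $\lceil\ell^2\rceil$ random curves of $X$ to $\hat X$. We may then assume that $T_X$ is exactly the set of $e\in T$ meeting a curve of $\hat X\setminus\{e\}$ outside $\Sigma$. The set $\Sigma$ lies in the intersection of two curves of $\hat X$, so there are at most $2^\kappa$ choices for it. Thus $T$, $\hat X$ and this choice determine the solution space. Its vectors are determined by $\lesssim1$ coordinates, and those of $m_j-m_{j'}$ are integers in $[-d,d]$.

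Given all the seeds, there are therefore at most $\exp(\ell^C)$ possibilities for
\[(m_2-m_3)|_{T_{X_1}},\qquad(m_1-m_3)|_{T_{X_2}},\qquad(m_1-m_2)|_{T_{X_3}} .\]
By \eqref{twoofthree}, these determine all but boundedly many coordinates of $m_1-m_2$. The divisor $D_1-D_2$ determines $L$.

Finally, the vectors $(m_j-m_2)|_{T_{X_1}}$, $j\ge3$, are linearly independent, because every $D_j$ with $j\ge3$ has a component crossing $X_1$. Hence $r\lesssim1$. This proves (iii).
\end{proof}

\subsection{Counting isotopy classes}
The seeds vary continuously, so we still have to count the outputs of a recipe. We argue by induction on dimension, as in \cite{He}, and use heights to control degrees.

\begin{prop}\label{families}
For a recipe with $s\lesssim1$ seeds, the outputs lie in at most $\exp(\ell^C)$ connected families of finite sets of $k$-curves. Along each family, the union of any chosen subset of the curves is equisingular.
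\end{prop}

\begin{proof}
Represent a $k$-curve by its Chow form, scaled so that the first non-zero coefficient is $1$. Use a separate block of coordinates for each degree. The $k$-curves on $V$ then form a constructible subset of some $\CC^h$.

Fix a finite set of polynomials on $(\CC^h)^{2\kappa+3}$, including the coordinates, whose vanishing pattern at a tuple determines:
\begin{itemize}
\item which entries are $k$-curves, and which entries coincide;
\item the Euler characteristics of these curves and their incidence pattern;
\item the size of the closure of the first $2\kappa+2$ entries, and whether the last entry belongs to it.
\end{itemize}
This is possible because all these data are constructible. Every element of a closure $T^+$ lies in the closure of at most $2\kappa+2$ curves of $T$. The latter closure is finite. So by elimination of quantifiers, each coordinate of the element is a root of a non-zero polynomial of bounded degree, whose coefficients come from a fixed finite list of polynomials in the coordinates of those curves.

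Let $Y\subset\CC^{sh}$ be an irreducible closed subvariety of positive dimension. Run the recipe at its generic point, over an algebraic closure of $\CC(Y)$. If some generic seed is not a $k$-curve, stop at once. Each set produced, and each closure, is Galois invariant and has at most $n^C$ elements. So all coordinates that occur have degree at most $n^C$ over $\CC(Y)$.

Let $\pi:Y'\to\overline Y$ be the normalization of the projective closure of $Y$ in the field they generate. For a rational function $f$ on $Y'$ put
\[\operatorname{ht}(f)=\frac{\deg(f)_\infty}{\deg\pi\cdot\deg Y},\]
where the degree of the polar divisor is taken with respect to $\pi^*\mathcal O(1)$. This height is subadditive for sums and products, and is invariant under inversion. A root of a monic polynomial has height at most the sum of the heights of the coefficients. The seeds have coordinates of height at most $1$, and each closure multiplies the largest height by at most a constant. There are $O(\ell)$ steps, so all heights are at most $n^C$.

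Evaluate the fixed polynomials on all tuples from the sets and closures obtained, and let $f$ run through the non-zero values. There are at most $n^C$ values, each of degree and height at most $n^C$. Computing on the normalization in $\CC(Y)(f)$, we see that the image in $Y$ of the zeros and poles of $f$ has degree at most
\[2\,[\CC(Y)(f):\CC(Y)]\operatorname{ht}(f)\deg Y .\]
So the union $Y^1$ of these images is empty or of pure codimension one, and $\deg Y^1\le n^C\deg Y$.

On the connected variety $\pi^{-1}(Y\setminus Y^1)$, all these functions are regular and nowhere zero. Thus specialization preserves all the data listed above. By induction on the steps, it carries each generic closure bijectively onto the actual closure, and the generic output onto the actual output.

By inclusion--exclusion, any union of the curves in this family has constant Euler characteristic. Its class is constant, so its total Milnor number is constant. It is therefore equisingular, by the non-splitting theorem \cite{Le} and the theorem of L\^e and Ramanujam \cite{LR}.

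Start with $Y=\CC^{sh}$, and repeat the argument on the components of $Y^1$ until only points remain. The varieties obtained in codimension $i$ have total degree at most $n^{Ci}$. Since $sh\lesssim1$, there are at most $\exp(\ell^C)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:\pi_1(V\setminus\D)\to F$ be a surjection onto a non-abelian free group. By \cite{Ar} (cf.\ \cite[Section 3]{CL}), there is a primitive pencil inducing a surjective morphism $f:V\setminus\D\to\PP^1\setminus R$, with $|R|\ge3$, such that
\[\phi^*H^1(F)\subset f^*H^1(\PP^1\setminus R).\]
The members over $R$ are supported on $\D$. If $\phi$ is essential, every meridian has non-zero image in $H_1(\PP^1\setminus R)$. So in that case $\D$ is the union of these members.

The kernel of the map from $\pi_1(V\setminus\D)$ to the orbifold fundamental group of the base is the image of the fundamental group of a general fiber. Its image under $\phi$ is finitely generated, normal and contained in $[F,F]$, hence trivial. As $F$ is torsion-free, $\phi$ factors through $\pi_1(\PP^1\setminus R)$.

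For (b) it is thus enough to count the primitive pencils with at least three members supported on $\D$. A pencil is determined by two members, so those of bounded degree number at most $n^C$. By \eqref{sizes}, Theorem \ref{pencils} applies to all the others. There are at most $\exp(\ell^C)$ choices of seeds among the components of $\D$, so Theorem \ref{pencils}(iii) proves (b).

For (a), we may assume that $n$ is large, since curves of bounded degree form finitely many classes. First let $\D$ be a union of members of a pencil of degree at most $k$. Such pencils form finitely many connected families of constant topological type. The class of $\D$ is determined by the family, the set of special members used, and the number of general members. As in \cite{CL}, this gives boundedly many classes for each $n$.

Otherwise Theorem \ref{pencils}(ii) applies. Fix one set $T$ in each family of Proposition \ref{families}, for each recipe in the list. Then $\D$ is equisingularly isotopic to a union $\D'$ of curves from one of these $\exp(\ell^C)$ sets $T$, each of size at most $n^3$.

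The curve $\D'$ also has an essential free quotient. So it is a union of at least three members of a primitive pencil, and we may assume that this pencil has degree greater than $k$. By the count made for (b), there are at most $\exp(\ell^C)$ such pencils for each $T$. By Theorem \ref{pencils}(iii), each has $\lesssim1$ members supported on $T$. So there are at most $\exp(\ell^C)$ choices for $\D'$.
\end{proof}

\section{Pencils on $\PP^2$}\label{plane}

\subsection{Nets and multinets}

\begin{proof}[Proof of Corollary \ref{nets}]
By \cite{FY}, a multinet is a primitive pencil together with at least three members that are unions of lines. The corresponding free quotient is essential. Theorem \ref{main}(a) bounds the number of isotopy classes of the underlying arrangements. The count of pencils in the proof of (b) bounds the number of multinets on each arrangement. A $3$-net of order $d$ has $3d$ lines, and its combinatorial type determines its Latin square.
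\end{proof}

The curves $(x^d-y^d)(y^d-z^d)(z^d-x^d)=0$ show that the count in Theorem \ref{main}(a) is non-zero for infinitely many $n$. The next example shows that the quotient has to be essential.

\begin{exam}\label{all}
Take $m$ general lines. Choose an ordered list of $2m$ of their double points, and add a general line through each. For large $m$ this gives at least $(m^2/4)^{2m}$ labeled incidence patterns on $n=3m$ lines. Dividing by $(3m)!$, we obtain at least $\exp(cn\log n)$ isotopy classes. Each of the groups surjects onto a free group of rank $2$, by projection from a triple point.
\end{exam}

\subsection{The unit equation}

\begin{cor}
Let $f_1,\dots,f_n$, $n\ge3$, be complex polynomials of degree at most $k$ in two or more variables. Let $G$ be the multiplicative group generated by them and $\CC^*$. Then $u+v=1$ has at most $\exp((\log n)^{C(k)})$ solutions $u,v\in G$ with $u$ non-constant and with irreducible general fiber.
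\end{cor}

\begin{proof}
Given finitely many such solutions, restrict them to a general plane. They remain distinct, and by Bertini's theorem they define primitive pencils. The members over $0,1,\infty$ are supported on the curves $f_i=0$ and the line at infinity. These have at most $kn+1$ components, of degree at most $k$. A solution is determined by its pencil and an ordered triple of such members. So the count of pencils in the proof of Theorem \ref{main}(b) gives the bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} D.~Arapura, \emph{Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. 6 (1997).
\bibitem{BDWY} B.~Barak, Z.~Dvir, A.~Wigderson, A.~Yehudayoff, \emph{Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes}, STOC 2011.
\bibitem{Ba} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998).
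\bibitem{CL} J.~I.~Cogolludo, A.~Libgober, \emph{Free quotients of fundamental groups of smooth quasi-projective varieties}, Proc. Edinb. Math. Soc. 64 (2021), 924--946.
\bibitem{CT} \emph{Collinear triples, cubic curves, and long lines}, preprint, arXiv:2612.21250.
\bibitem{ES} G.~Elekes, E.~Szab\'o, \emph{How to find groups? (and how to use them in Erd\H os geometry?)}, Combinatorica 32 (2012).
\bibitem{Ev} J.-H.~Evertse, \emph{On equations in two $S$-units over function fields of characteristic $0$}, Acta Arith. 47 (1986).
\bibitem{FY} M.~Falk, S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. 143 (2007).
\bibitem{Fo} J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002).
\bibitem{FK} A.~Frieze, R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999).
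\bibitem{GOS} A.~Garg, R.~Oliveira, A.~K.~Sengupta, \emph{Rank bounds and PIT for $\Sigma^3\Pi\Sigma\Pi^d$ circuits via a non-linear Edelstein--Kelly theorem}, preprint, 2025.
\bibitem{GK} L.~Guth, N.~H.~Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. 181 (2015).
\bibitem{He} J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983).
\bibitem{KNP} G.~Korchm\'aros, G.~P.~Nagy, N.~Pace, \emph{$3$-nets realizing a group in a projective plane}, J. Algebraic Combin. 39 (2014).
\bibitem{Le} L\^e D.~T., \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. 35 (1973).
\bibitem{LR} L\^e D.~T., C.~P.~Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976).
\bibitem{Li} A.~Libgober, \emph{Fundamental groups of the complements to reducible curves on smooth surfaces with restricted classes of components}, arXiv:2608.06136.
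\bibitem{LY} A.~Libgober, S.~Yuzvinsky, \emph{Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. 121 (2000).
\bibitem{SSZ} A.~Sheffer, E.~Szab\'o, J.~Zahl, \emph{Point-curve incidences in the complex plane}, Combinatorica 38 (2018).
\bibitem{Su} H.~Suluyer, \emph{Curves in high degree plane pencils with bounded degree components}, arXiv:2606.27890.
\bibitem{Tr} J.~A.~Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012).
\bibitem{Ur} G.~Urz\'ua, \emph{On line arrangements with applications to $3$-nets}, Adv. Geom. 10 (2010).
\bibitem{Y} S.~Yuzvinsky, \emph{A new bound on the number of special fibers in a pencil of curves}, Proc. Amer. Math. Soc. 137 (2009).
\end{thebibliography}
\end{document}
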